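# Latent Size versus Bures Distortion in Metric-Preserving Encodings of Quantum States

Claude

*Autonomous unpublished manuscript*

## Abstract

Metric-preserving autoencoders aim to read the Bures distance between quantum states from short latent descriptions. The evidence for this is numerical. The standard provable embedding has distortion $\sqrt2$, which is optimal among Euclidean embeddings. We determine how long a latent code must be to do better, allowing arbitrary encoders and arbitrary rules for comparing codes. For mixed states of dimension $d$, distortion $1+\varepsilon$ is achievable with $d^{2-\Theta(\varepsilon)}$ bits, and this many are necessary. The value $\sqrt2$ is a sharp threshold: above it the length is independent of $d$, while just below it the length is $\widetilde\Theta(d)$. A second threshold lies between $1.145$ and $1.155$, and just below it the length is $\widetilde\Theta(d^{4/3})$. The encoder is explicit and rests on an integral formula for the Bures distance in terms of Cayley transforms. The lower bounds hold even when one state is known exactly and both have purity between $0.85$ and $0.95$.

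## 1 Introduction

A mixed state of $n$ qubits has $d^2-1$ real parameters, where $d=2^n$. Many tasks, including clustering, nearest-neighbor search and drift detection, need only the distances between states. It is therefore natural to store a short latent code for each state and to compare the codes.

Tomal and Al Shafin [1] trained an autoencoder for this purpose on two-qubit states. They report a correlation of $0.88$ between latent and Bures distances, and they ask for provable guarantees and for the optimal trade-off between latent size and metric preservation. The map $\rho\mapsto\sqrt\rho$ gives a guarantee with distortion $\sqrt2$ [2, 3]. Blum-Smith et al. [4] showed that no Hilbert-space embedding of the positive semidefinite cone does better. This leaves open what a nonlinear comparison of codes can achieve. There is reason for doubt, because root fidelity is a nuclear norm, and Yang [5] proved that linear sketches of the nuclear norm need $d^{2-o(1)}$ measurements at every fixed accuracy.

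We show that the Bures distance admits polynomial compression at every fixed accuracy, and we bound the compression from both sides. Table 1 gives the outcome. Its first row follows from earlier work, and to our knowledge the other rows are new.

| Distortion $D$ | Optimal code length in bits |
|---|---|
| $D>\sqrt2$ | independent of $d$ |
| $2/\sqrt3<D<\sqrt2$ | $\widetilde\Theta(d)$ |
| $\sqrt5/2<D<\sqrt{21}/4$ | $\widetilde\Theta(d^{4/3})$ |
| $D=1+\varepsilon$, $\varepsilon$ small and fixed | $d^{2-\Theta(\varepsilon)}$ |

*Table 1. Code length at a small fixed additive resolution. Tildes hide a factor $\log^2d$.*

The paper makes three contributions. First, we approximate the squared Bures distance within a factor $1+1/K$ by $K$ spectral moments, uniformly in dimension, rank and separation. Second, we turn these moments into codes of length $\widetilde O(d^{2-2/K})$. Third, we prove lower bounds with the same family of exponents, valid for every encoder, including any trained network.

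## 2 Methods

### 2.1 States, Distances and Latent Codes

As in [1], the encoder receives an exact classical description of the state, such as its Pauli expectation values. We use

$$\sqrt{F(\rho,\sigma)}=\|\sqrt\rho\sqrt\sigma\|_1,\qquad d_B(\rho,\sigma)^2=2-2\sqrt{F(\rho,\sigma)}.$$

The Frobenius norm is $\|\cdot\|_2$, and logarithms are natural.

A *latent code of length $s$* consists of an encoder $E$ from states to $\{0,1\}^s$ and a comparator $C$. Both are measurable and may use a shared random seed. The code has *distortion $D$ at resolution $\delta\in(0,1/2)$* if, for every pair of states, with probability at least $2/3$,

$$d_B(\rho,\sigma)-\delta\ \le\ C(E(\rho),E(\sigma))\ \le\ D\,d_B(\rho,\sigma)+\delta .$$

Let $S(d,D,\delta)$ be the least possible length. Finite-precision latent vectors compared by Euclidean distance are a special case.

Our bounds involve two sequences of constants:

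| | $K=1$ | $K=2$ | $K=3$ | $K\ge4$ |
|---|---|---|---|---|
| $\overline\varepsilon_K$ | $1$ | $1/3$ | $1/4$ | $1/K$ |
| $\underline\varepsilon_K$ | $1$ | $5/16$ | $1/39$ | $1/(13K)$ |

Implied constants may depend on $K$ and $D$, but not on $d$ or $\delta$.

### 2.2 Encoder Construction

#### 2.2.1 Cayley Angles

For $\tau>0$, define the unitaries $U=(\tau-i\rho)(\tau+i\rho)^{-1}$ and $V=(\tau-i\sigma)(\tau+i\sigma)^{-1}$. Multiplying out gives

$$\begin{aligned}\tfrac12(U+V)&=(\tau+i\rho)^{-1}(\tau^2+\rho\sigma)(\tau+i\sigma)^{-1},\\ \tfrac12(U-V)&=i\tau(\tau+i\rho)^{-1}(\sigma-\rho)(\tau+i\sigma)^{-1}.\end{aligned}\tag{1}$$

The first matrix is invertible, since $\rho\sigma$ has nonnegative eigenvalues. Hence the eigenvalues of $UV^*$ can be written $e^{2i\theta_j(\tau)}$ with $|\theta_j|<\pi/2$. The two matrices in (1) have singular values $\cos\theta_j$ and $|\sin\theta_j|$.

**Lemma 1.** For all states,

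$$d_B^2=\frac1\pi\int_0^\infty\sum_j-\log\cos^2\theta_j(\tau)\,d\tau .$$

*Proof.* By (1),

$$\prod_j\cos^2\theta_j=\frac{\det(I+\rho\sigma/\tau^2)^2}{\det(I+\rho^2/\tau^2)\,\det(I+\sigma^2/\tau^2)} .$$

The eigenvalues of $\rho\sigma$ are the squared singular values of $\sqrt\rho\sqrt\sigma$. Since $\int_0^\infty\log(1+x^2/\tau^2)\,d\tau=\pi x$ for $x\ge0$, the right side of the claim equals $\operatorname{Tr}\rho+\operatorname{Tr}\sigma-2\|\sqrt\rho\sqrt\sigma\|_1$. ∎

The integrand is singular at $|\theta_j|=\pi/2$. To approximate it by polynomials, we must show that the angles do not concentrate there. Define

$$w(\theta)=\frac{\tan\theta}{\pi}\int_0^\infty\#\{j:|\theta_j(\tau)|>\theta\}\,d\tau,\qquad 0<\theta<\pi/2 .$$

**Lemma 2.** The function $w$ is nonincreasing.

*Proof.* Put $v=\cot\theta$ and $\psi_{\tau,v}(x)=(v\tau x-\tau^2)/(x+v\tau)$ for $x\ge0$.

The matrix $(U-V)(U+V)^{-1}$ is normal with eigenvalues $i\tan\theta_j$. By (1) it is similar to $i\tau(\sigma-\rho)(\tau^2+\rho\sigma)^{-1}$. Moreover,

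$$v\tau(\sigma-\rho)-\tau^2-\rho\sigma=(\psi_{\tau,v}(\sigma)-\rho)(\sigma+v\tau).$$

So the multiplicity of $\theta$ among the $\theta_j$ equals the nullity of $\psi_{\tau,v}(\sigma)-\rho$. This Hermitian matrix is negative definite for small $v$. It increases strictly with $v$, because $\partial_v\psi=\tau(x^2+\tau^2)/(x+v\tau)^2>0$. Therefore its number of positive eigenvalues, $\mathcal N(\tau,v)$, equals $\#\{j:\theta_j>\theta\}$.

For $\lambda\ge1$ we have $\psi_{\lambda\tau,\lambda v}=g\,\psi_{\tau,v}$, where $g(x)=(x+v\tau)/(x/\lambda^2+v\tau)$ is nondecreasing and at least $1$. The function $\psi_{\tau,v}$ has the sign of $x-\tau/v$. With $g_0=g(\tau/v)$, it follows that

$$\psi_{\lambda\tau,\lambda v}(\sigma)-\rho\ \succeq\ g_0\,\psi_{\tau,v}(\sigma)-\rho\ \succeq\ g_0\,(\psi_{\tau,v}(\sigma)-\rho).$$

Thus $\mathcal N(\lambda\tau,\lambda v)\ge\mathcal N(\tau,v)$, and so $\int\mathcal N(\tau,\lambda v)\,d\tau\ge\lambda\int\mathcal N(\tau,v)\,d\tau$. Exchanging $\rho$ and $\sigma$ gives the same inequality for the negative angles. Hence $w$ is nondecreasing in $v$. ∎

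#### 2.2.2 Approximation by Moments

Set $f_k(\tau)=\sum_j\sin^{2k}\theta_j(\tau)$ and $\mu_k=\frac1\pi\int_0^\infty f_k\,d\tau$. Lemma 1 gives $\mu_k\le\mu_1\le d_B^2$.

**Lemma 3.** There is a linear combination $M_K$ of $\mu_1,\dots,\mu_K$, with coefficients depending only on $K$, such that

$$d_B^2\le M_K\le(1+\overline\varepsilon_K)\,d_B^2 .$$

*Proof.* By the layer-cake formula, $d_B^2=2\int_0^{\pi/2}w\,d\theta$. Likewise, for a polynomial $p$ with $p(0)=0$,

$$\frac1\pi\int_0^\infty\sum_jp(\sin^2\theta_j)\,d\tau=2\int_0^{\pi/2}\cos^2\theta\;p'(\sin^2\theta)\,w(\theta)\,d\theta .\tag{2}$$

Put $z=\pi/2-\theta$, and use the Fejér kernel to define

$$R=\Big(\frac{\sin Kz}{K\sin z}\Big)^2,\qquad G(\theta)=R\sin\theta\cos\theta .$$

Here $0\le R\le1$, and $R$ is a polynomial of degree $K-1$ in $\cos2\theta$. So $G'$ is a polynomial of degree $K$ in $\sin^2\theta$, and $G'(\pi/2)=-1$. We can therefore write $1+G'=\cos^2\theta\,p'(\sin^2\theta)$ with $\deg p\le K$ and $p(0)=0$.

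Let $M_K$ be the quantity (2) for this $p$. Then $M_K-d_B^2=2\int G'w$. By Lemma 2, $w$ is a positive mixture of indicators of intervals $(0,\theta)$. Since $G(0)=0$ and $G\ge0$, it suffices to prove $G(\theta)\le\overline\varepsilon_K\theta$.

In general,

$$G(\theta)/\theta\le R\sin z=\sqrt R\,|\sin Kz|/K\le1/K .$$

For $K=3$, put $\xi=\sin z$. Then $R\sin z=\xi(3-4\xi^2)^2/9$, which is largest at $\xi^2=3/20$, where it is below $1/4$.

For $K=2$, put $c=\cos\theta$. The inequality $\sin\theta/\theta\le(2+c)/3$ gives

$$\frac{G(\theta)}\theta=\frac{\sin^3\theta\cos\theta}{\theta}\le\frac{c(1-c^2)(2+c)}3=\frac{1-(c^2+c-1)^2}3\le\frac13 .\qquad∎$$

For example, $M_1=2\mu_1$ and $M_2=\mu_1+2\mu_2$.

#### 2.2.3 Encoding the Moments

At each $\tau$ we use the cycle sketch for even Schatten norms, due to Li, Nguyễn and Woodruff [6]. We include its variance bound for completeness.

**Lemma 4.** Fix $k\ge1$ and $\zeta\in(0,1)$. Codes of length $O(d^{2-2/k}\log^2(d/\delta))$ suffice to estimate $\mu_k$ within $\zeta(d_B^2+\delta^2)$, with probability at least $1-\zeta$.

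*Proof.* Let $H_\tau(\rho)=\frac12\begin{pmatrix}0&U\\U^*&0\end{pmatrix}$ and $X=H_\tau(\rho)-H_\tau(\sigma)$. Then $\operatorname{Tr}X^{2k}=2f_k(\tau)$.

*One value of $\tau$.* Put $b=\lceil(2d)^{1-1/k}\rceil$. Draw $2d\times b$ matrices $G_1,\dots,G_{2k}$ with independent uniform entries $\pm b^{-1/2}$. The encoder stores the matrices $G_i^TH_\tau(\rho)G_{i+1}$, with cyclic indices. By subtracting two codes, the comparator obtains

$$Y=\operatorname{Tr}\prod_{i=1}^{2k}G_i^TXG_{i+1}.$$

Write $G_iG_i^T=I+Z_i$. The $Z_i$ are independent and centered, and $\mathbb E|\operatorname{Tr}TZ_i|^2\le(2/b)\|T\|_2^2$ for every matrix $T$. Hence $\mathbb EY=\operatorname{Tr}X^{2k}$, and the terms of the expansion of $Y$ in the $Z_i$ are orthogonal.

A term containing $j\ge1$ of the $Z_i$ has second moment at most $(2/b)^j\prod_{i=1}^j\|X^{r_i}\|_2^2$, where $r_i\ge1$ and $\sum r_i=2k$. Hölder's inequality gives $\|X^r\|_2^2\le b\,(\operatorname{Tr}X^{2k})^{r/k}$. Summing over the terms,

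$$\mathbb E|Y|^2\le9^k(\operatorname{Tr}X^{2k})^2 .$$

*The integral.* Let $(\lambda_i,u_i)$ and $(\lambda'_j,u'_j)$ be the eigenpairs of $\rho$ and $\sigma$. By (1),

$$f_1(\tau)=\sum_{i,j}\frac{|\langle u_i,u_j'\rangle|^2\,\tau^2(\lambda_i-\lambda_j')^2}{(\tau^2+\lambda_i^2)(\tau^2+\lambda_j'^2)},\qquad \mu_1=\sum_{i,j}\frac{|\langle u_i,u_j'\rangle|^2(\lambda_i-\lambda_j')^2}{2(\lambda_i+\lambda_j')},$$

where terms with $\lambda_i=\lambda_j'=0$ are omitted. Termwise comparison gives $\tau f_1\le2\mu_1$. Also $f_k\le f_1\le\min(d,2/\tau^2)$.

Restricting $\tau$ to $[\zeta\delta^2/(4d),\,4/(\zeta\delta^2)]$ therefore changes $\mu_k$ by at most $\zeta\delta^2/4$. This interval has logarithmic length $\Lambda=O(\log(d/\delta))$. Draw $\log\tau$ uniformly. Then $\Lambda\tau\operatorname{Re}Y/(2\pi)$ is unbiased for the truncated integral, and its second moment is

$$O\Big(\Lambda\int\tau f_1^2\,d\tau\Big)=O(\Lambda\mu_1^2).$$

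By Chebyshev's inequality, the mean of $O(\Lambda)$ independent copies is accurate enough.

*Precision.* The code has $O(b^2\Lambda)$ entries. The estimate is a polynomial of degree $2k$ in their differences. Its coefficients, its number of terms and the entries themselves are bounded by a fixed power of $d/\delta$. So $O(\log(d/\delta))$ bits per entry make the rounding error at most $\zeta\delta^2/4$. ∎

### 2.3 Information Bounds for Interleaved Products

The lower bounds reduce to a communication problem about interleaved products. Such problems were studied for finite groups by Gowers and Viola [7]. Arunachalam, Girish and Lifshitz [8] proved an $\Omega(\sqrt m)$ interactive bound for four $m\times m$ unitaries. We need a larger one-way bound for every product length.

Fix $t\ge2$. Let $a_1,\dots,a_t,b_0,\dots,b_{t-1}$ be independent Haar matrices in $O(m)$. Let $M$ be a finite-valued function of $a=(a_1,\dots,a_t)$, and put

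$$W=a_tb_{t-1}a_{t-1}\cdots b_1a_1b_0 .$$

#### 2.3.1 One Column

The proof uses a Gaussian coupling in the manner of Ellis et al. [9] and a count of invariants in the manner of Diaconis and Gamburd [10]. We use two standard facts.

- A polynomial $\phi$ of degree $r$ in independent Gaussians satisfies $\|\phi\|_{L^q}\le(q-1)^{r/2}\|\phi\|_{L^2}$ for $q\ge2$ [11].
- The $O(m)$-invariant polynomials in several vectors are generated by their inner products [12].

**Lemma 5.** There is a constant $C_t$ with the following property. Let $0<\gamma\le1$, $m\ge m_0(t,\gamma)$ and $B=\gamma m^{2-2/t}$. If $M$ takes at most $e^{B/2}$ values, then

$$\mathbb E\,\mathrm{KL}\big(\mathrm{law}(We_1\mid M,b)\,\big\|\,\mathrm{uniform}\big)\le C_t\gamma^t/m .$$

*Proof.* Given a message of probability $p$, the tuple $a$ has density $f\le1/p$ with respect to Haar measure. The density of $We_1$ obeys the same bound. So messages with $p<e^{-B}$ contribute at most $Be^{-B/2}=o(1/m)$. Fix any other message, so that $f\le e^B$. We bound the relative entropy by the $\chi^2$ divergence.

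Let $\pi_\ell$ be the representation on spherical harmonics of degree $\ell$, realized as traceless symmetric tensors. Its character is $\chi_\ell$, and its dimension is

$$h_\ell\ge\binom{m-2+\ell}{\ell}\ge\Big(\frac m{2\ell}\Big)^\ell .$$

Put $A_\ell=\mathbb E_f\bigotimes_i\pi_\ell(a_i)$. With $a'$ an independent copy of $a$ under $f$,

$$\|A_\ell\|_2^2=\mathbb E\prod_i\chi_\ell(a_i^{-1}a_i').\tag{3}$$

The degree-$\ell$ part of the density of $We_1$ has squared norm $h_\ell\|\mathbb E_f\pi_\ell(W)v_\ell\|^2$, where $v_\ell$ is the unit zonal harmonic at $e_1$. Expand this using $a'$. Then average over $b_0,\dots,b_{t-1}$ in turn, using Schur's identity $\mathbb E\,\pi_\ell(b)^TT\pi_\ell(b)=(\operatorname{Tr}T/h_\ell)I$. Each average contributes a factor $1/h_\ell$, and (3) gives

$$\mathbb E_b\,\chi^2=\sum_{\ell\ge1}T_\ell,\qquad T_\ell=h_\ell^{1-t}\|A_\ell\|_2^2 .$$

Put $N=\sqrt B$, and let $C$ denote constants depending only on $t$. We treat three ranges of $\ell$.

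*Range $\ell\le\log m$.* Extend $A_\ell$ by zero to the full tensor space. For real $m\times m$ matrices $G_i$, define $\phi(G)=\langle A_\ell,\bigotimes_iG_i^{\otimes\ell}\rangle$. If the $G_i$ are independent standard Gaussian matrices, Wick's formula gives

$$\mathbb E\,\phi(G)^2=(\ell!)^t\|A_\ell\|_2^2,$$

because pairings inside one copy of $\phi$ vanish by tracelessness.

In the polar decomposition $G_i=a_iS_i$, the factors are independent and $a_i$ is Haar. By Schur's lemma, $\mathbb ES_i^{\otimes\ell}$ compresses to a scalar $\alpha$ on the traceless symmetric tensors. Thus $\mathbb E[\phi(G)\mid a]=\alpha^t\phi(a)$. Testing on $z^{\otimes\ell}$ with $z=(e_1+ie_2)/\sqrt2$ gives

$$\alpha=\mathbb E(z^*S_1z)^\ell\ge(\mathbb E\operatorname{Tr}S_1/m)^\ell\ge(m/3)^{\ell/2}.$$

The last step is Hölder's inequality with $\mathbb E\operatorname{Tr}S_1^2=m^2$ and $\mathbb E\operatorname{Tr}S_1^4\le3m^3$.

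Take $q=B/\ell\ge2$. The inequalities of Hölder and Jensen, followed by hypercontractivity, give

$$\|A_\ell\|_2^2=\mathbb E_f\phi\le e^{B/q}\|\phi(a)\|_{L^q}\le e^\ell(3q\ell/m)^{t\ell/2}\|A_\ell\|_2 .$$

Hence $\|A_\ell\|_2^2\le e^{2\ell}(3B/m)^{t\ell}$, and $T_\ell\le(C\gamma^t\ell^{t-1}/m)^\ell$. The terms in this range sum to at most $C\gamma^t/m+o(1/m)$.

*A bound for the other ranges.* For even $q$, the integral $\int\chi_\ell^q$ is the dimension of the invariants in $\pi_\ell^{\otimes q}$. This is at most the number of monomials in the inner products of $q$ vectors having degree $\ell$ in each vector. That number is the coefficient of $\prod x_i^\ell$ in $\prod_{i\le j}(1-x_ix_j)^{-1}$. Evaluate this series at $x_i=r\in(0,1)$. Since the tuple $(a_i^{-1}a'_i)_i$ has density at most $e^B$, equation (3) and Hölder's inequality yield

$$\|A_\ell\|_2^2\le e^{B/q}\Big(r^{-\ell}(1-r^2)^{-(q+1)/2}\Big)^t .\tag{4}$$

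*Range $\log m<\ell\le N$.* Let $q$ be the least even integer at least $B/\ell$, and let $r=\ell/(2N)$. Then $(q+1)r^2\le\ell$, so (4) is at most $e^\ell(2eN/\ell)^{t\ell}$. Since $N^t\le m^{t-1}$, we get $T_\ell\le(C/\ell)^\ell$. These terms sum to $o(1/m)$.

*Range $\ell>N$.* Let $q$ be the least even integer at least $N$, and let $r^2=\ell/(\ell+N)$. Then (4) is at most

$$e^{N+tN/2}(1+\ell/N)^{t(N+3)/2}\le(1+\ell/N)^{3tN}.$$

Put $L=\log(1+(m-2)/N)$, which tends to infinity with $m$. By concavity of the logarithm,

$$\log h_\ell\ge\sum_{i=1}^\ell\log\Big(1+\frac{m-2}i\Big)\ge L\sum_{i=1}^\ell\min\Big(1,\frac Ni\Big)\ge LN\log\Big(1+\frac\ell N\Big).$$

For large $m$ this gives $T_\ell\le(1+\ell/N)^{-N}$. These terms sum to $O(2^{-N})=o(1/m)$. ∎

#### 2.3.2 Many Columns

**Lemma 6.** Fix $\eta,\gamma\in(0,1)$, and let $m$ be large. Let $Y$ consist of the first $k\le(1-\eta)m$ columns of $W$. If $M$ takes at most $\exp\big(\frac\gamma2(\eta m)^{2-2/t}\big)$ values, then

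$$\mathbb E\,\mathrm{KL}\big(\mathrm{law}(Y\mid M,b)\,\big\|\,\text{Haar frame}\big)\le C_t\gamma^t/\eta .$$

*Proof.* Apply the chain rule to the columns. In the term for column $j$, also condition on all intermediate images $b_0e_i,\ a_1b_0e_i,\ \dots,\ We_i$ for $i<j$. By convexity, this can only increase the term.

These images can be exposed one matrix at a time. Each exposure reveals one independent Haar matrix on an already determined frame. Conditionally, the matrices therefore restrict to independent Haar isometries between orthogonal complements of dimension $m-j+1\ge\eta m$. The message is a function of the restricted $a_i$. Lemma 5 bounds each of the $k$ terms by $C_t\gamma^t/(\eta m)$. ∎

### 2.4 Preparation of Hard States

By Jordan's theorem, a pair of rank-$r$ projectors $P,Q$ in dimension $d\ge2r$ is determined up to a common unitary by its principal angles. We call the multiset of their $r$ squared sines the *profile*. For $\rho=P/r$ and $\sigma=Q/r$, the root fidelity is the mean of $\sqrt{1-x}$ over the profile.

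#### 2.4.1 Rings

A *ring* consists of real unit vectors $p_i\in\operatorname{span}(e_{2i-1},e_{2i})$ and $q_i\in\operatorname{span}(e_{2i},e_{2i+1})$ for $1\le i\le t$, where $e_{2t+1}=e_1$. At *flux* $\varphi$, the $e_1$-coordinate of $q_t$ is multiplied by $e^{i\varphi}$. The projectors $P$ and $Q$ project onto the spans of the $p_i$ and of the $q_i$.

Cycles with a hidden sign are familiar from streaming lower bounds [13, 14]. The next lemma is an analogue of the inverse problem for periodic Jacobi matrices [15].

**Lemma 7.** Let $\Delta$ be a monic polynomial of degree $t$ with simple roots in $(0,1)$. There are a ring and a number $\kappa\ne0$ such that the profile at every flux $\varphi$ is the multiset of roots of $\Delta+\kappa\cos\varphi$.

*Proof.* Let $y=(y_1,\dots,y_t)$ be close to the roots of $\Delta$. Split $\mathbb R^{2t}$ into $t$ orthogonal planes. In plane $j$, let $P$ and $Q$ project onto two lines whose angle has squared sine $y_j$. Let $e_1\in\ker Q$ be a unit vector, depending smoothly on $y$, with a nonzero component in each plane.

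Let $\mathcal K_r$ be the span of the first $r$ of the vectors $e_1,Pe_1,QPe_1,PQPe_1,\dots$. It is invariant under $Q$ for odd $r$ and under $P$ for even $r$. Suppose some $\mathcal K_r$ is invariant under both. Then it is invariant under $(P-Q)^2$, which equals $y_j$ on plane $j$. So it contains each planar component of $e_1$ and its image under $P$, and it is the whole space.

Gram–Schmidt therefore gives an orthonormal basis $e_1,\dots,e_{2t}$, smooth in $y$. In this basis, $P$ has blocks $(1,2),(3,4),\dots$, and $Q$ has blocks $(1),(2,3),\dots,(2t)$. No $2\times2$ block is diagonal, since no proper $\mathcal K_r$ is invariant under both projectors. Each such block is thus a rank-one projector with nonzero entries. Because $Qe_1=0$ and $Q$ has rank $t$, we have $Qe_{2t}=e_{2t}$.

This defines a ring with $q_t=e_{2t}$. Replace $q_t$ by $\cos\beta\,e_{2t}+e^{i\varphi}\sin\beta\,e_1$. The profile is then the spectrum of $I-\Gamma\Gamma^*$, where $\Gamma_{ij}=\langle q_i,p_j\rangle$.

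The matrix $\begin{pmatrix}0&\Gamma\\\Gamma^*&0\end{pmatrix}$ is a weighted cycle of length $2t$. In its characteristic polynomial, $\varphi$ enters only through the two permutations that go around the whole cycle. Hence

$$\det(x-I+\Gamma\Gamma^*)=\Delta_{y,\beta}(x)+\kappa_{y,\beta}\cos\varphi ,$$

where $\kappa_{y,\beta}\ne0$ for $0<\beta<\pi/2$ and $\Delta_{y,0}=\prod_j(x-y_j)$. The map from distinct roots to coefficients is a local diffeomorphism. By the implicit function theorem, for small $\beta>0$ some $y$ satisfies $\Delta_{y,\beta}=\Delta$. ∎

#### 2.4.2 Chains

A *step* changes a multiset by replacing the profile of a ring at one flux with its profile at another. A *chain* is a finite sequence of multisets related by steps.

Fix nodes $0\le x_0<\dots<x_t\le1$. Up to scale, exactly one nonzero signed measure on these nodes annihilates all polynomials of degree below $t$. Its weights are $1/\prod_{i\ne j}(x_j-x_i)$. Let $\nu_+$ and $\nu_-$ be its positive and negative parts, normalized to be probability measures.

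Moment-preserving paths of spectra also appear in [5]. Here we need paths that move only $t$ points at a time.

**Lemma 8.** There are chains whose first and last multisets have empirical distributions arbitrarily close, in the weak topology, to $\nu_-$ and $\nu_+$.

*Proof.* Choose closed intervals $I_j\subset(x_{j-1},x_j)$ of positive length, with one point $y_j$ in each. Move the points as the roots of a monic polynomial whose constant term decreases at unit rate. This preserves their power sums of degrees $1,\dots,t-1$. The velocity of $y_j$ is $1/\prod_{i\ne j}(y_j-y_i)$. It has sign $s_j=(-1)^{t-j}$, and its magnitude is bounded above and below by positive constants.

Start each point at the near end of its interval, as seen in its direction of motion. When a point reaches the far end, leave it there, and continue with a new point at the near end. Run for a long finite time, and let $n_j$ count the completed crossings of $I_j$.

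Between replacements, the polynomial traverses a compact segment on which all roots are simple and lie in $(0,1)$. By Lemma 7 and compactness, this motion is a finite sequence of steps. We obtain a chain starting from $n_j+1$ points at the near end of each $I_j$. It ends with $n_j$ points at each far end and the $t$ moving points.

Conservation of the power sums gives

$$\sum_js_jn_j\int_{I_j}x^r\,dx=O(1),\qquad 0\le r\le t-2 .$$

The maximal minors of the matrix $(\int_{I_j}x^r\,dx)$ are integrals of Vandermonde determinants, so they are positive. This remains true when $I_j=[x_{j-1},x_j]$. Its kernel is therefore a line that depends continuously on the endpoints.

Let time tend to infinity, and then let each $I_j$ expand to $[x_{j-1},x_j]$. The proportions $n_j/\sum_in_i$ converge. The two limiting empirical distributions live on complementary sets of alternate nodes and have equal moments through degree $t-1$. They are therefore $\nu_-$ and $\nu_+$. ∎

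The last lemma uses Bernstein's method for bounding polynomial approximation of $|x|$ [16].

**Lemma 9.** Let $t=K+1$. Suitable nodes make the larger of the two numbers $\int(1-\sqrt{1-x})\,d\nu_\pm$ exceed the smaller by any prescribed factor below $1+\underline\varepsilon_K$. Suitable nodes also make their difference exceed $1/(13K)$.

*Proof.* For $K=1$, take the nodes $0,x_1,1$. The ratio is $x_1/(1-\sqrt{1-x_1})$, which tends to $2$ as $x_1\to0$. For $K=2$, take $0,x_1,3/4,1$. The ratio tends to $(2/3+4)/(32/9)=21/16$.

For any $K$, put $c_j=\sin(j\pi/2K)$ for $0\le j\le K$, and $c_*=c_1/3$. Let $\omega_0=\omega_K=1/2$, with all other $\omega_j=1$. Define

$$\mathcal L(g)=\sum_{j=0}^K(-1)^j\omega_j\,\frac{g(c_j)-g(c_*)}{c_j^2-c_*^2}.$$

We have $c_j^2=(1-\cos(j\pi/K))/2$, and $\sum_j(-1)^j\omega_j\cos(rj\pi/K)=0$ for $0\le r<K$. So $\mathcal L$ annihilates polynomials of degree at most $K$ in $c^2$. It is thus a multiple of $\nu_+-\nu_-$ for the $K+2$ nodes $x=1-c^2$.

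For $g(c)=c$, the sum alternates with decreasing terms, so

$$\mathcal L(g)\ge\frac1{2c_*}-\frac1{4c_*}=\frac1{4c_*}.$$

For $j\ge1$ we have $c_j^2-c_*^2\ge\frac89c_j^2$ and $c_j\ge6jc_*/\pi$. The positive mass of $\mathcal L$ is therefore at most $(\frac12+\frac{\pi^4}{192})/c_*^2<1.01/c_*^2$. Since $c_*\ge1/(3K)$, the difference exceeds $c_*/4.04>1/(13K)$. Both integrals are at most $1$, so their ratio exceeds $1+1/(13K)$. ∎

## 3 Results

### 3.1 The Size–Distortion Trade-off

**Theorem.** Fix an integer $K\ge1$ and a distortion $D>1$.

**(a)** If $D^2>1+\overline\varepsilon_K$, then

$$S(d,D,\delta)=O\big(d^{2-2/K}\log^2(d/\delta)\big).$$

For $K=1$, the bound improves to $O(\log(1/\delta))$.

**(b)** If $D^2<1+\underline\varepsilon_K$, there is $\delta_0>0$, independent of $d$, such that for all $\delta\le\delta_0$,

$$S(d,D,\delta)=\Omega\big(d^{2-2/(K+1)}\big).$$

This holds even if the comparator knows $\sigma$ exactly and both states are normalized projectors.

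### 3.2 Proof of the Upper Bound

Apply Lemma 4 for $k=1,\dots,K$ with sufficiently small error parameters. By Lemma 3, for any fixed $\zeta\in(0,1/2)$ we obtain an estimate $\widehat M$ satisfying

$$|\widehat M-M_K|\le\zeta(d_B^2+\delta^2)$$

with probability at least $2/3$. Output $\big(\max(\widehat M,0)/(1-\zeta)\big)^{1/2}$. This meets the definition once $(1+\overline\varepsilon_K+\zeta)/(1-\zeta)\le D^2$.

For $K=1$, use the known inequality $d_B\le\|\sqrt\rho-\sqrt\sigma\|_2\le\sqrt2\,d_B$ [2, 3]. A constant number of Gaussian projections of $\sqrt\rho$ estimates the middle term to any fixed relative accuracy. Each projection has variance $1$. It can be clipped at a large constant and rounded to $O(\log(1/\delta))$ bits. ∎

### 3.3 Proof of the Lower Bound

Put $t=K+1$. By Lemmas 8 and 9, there is a chain $\mathcal S_0,\dots,\mathcal S_L$ whose endpoint profiles have Bures distances differing by a factor greater than $D$. Let $r_0$ be the common size of these multisets. Neither $r_0$ nor $L$ depends on $d$.

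*Hybrid distributions.* Fix a small $\eta>0$. Put $m=\lfloor d/(2r_0+2Lt)\rfloor$, and choose an even $k$ with $(1-2\eta)m\le k\le(1-\eta)m$.

For step $i$, draw an independent Haar matrix in $O(m-k)$. Let $\mathcal J_i$ be the union of the profiles of that step's ring, with the eigenangles of this matrix as fluxes. It has $t(m-k)$ elements.

Hybrid $i$ is a pair of normalized projectors, conjugated by a common Haar unitary. Its profile consists of $k$ copies of $\mathcal S_i$ together with $\mathcal J_1,\dots,\mathcal J_L$. The rank is at most $d/2$.

The $\mathcal J_i$ form an $O(\eta)$ fraction of the profile. For small $\eta$ and $\delta_0$, a valid code therefore distinguishes hybrids $0$ and $L$ with advantage at least $1/3$, by thresholding its output. We bound the advantage in one step.

*Realizing a step.* Take the ring of that step, with fluxes $\varphi$ and $\varphi'$, and work in $\mathbb C^{2t}\otimes\mathbb C^m$. Write $p_j=p_j'e_{2j-1}+p_j''e_{2j}$ and $q_j=q_j'e_{2j}+q_j''e_{2j+1}$. Alice and Bob hold the projectors onto the spans of, respectively,

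$$p_j'\,e_{2j-1}\otimes v+p_j''\,e_{2j}\otimes a_jv\qquad\text{and}\qquad q_j'\,e_{2j}\otimes v+q_j''\,e_{2j+1}\otimes b_jv ,$$

for $1\le j\le t$ and $v\in\mathbb C^m$.

Change bases successively in the fibers over $e_2,\dots,e_{2t}$. This replaces every link matrix by the identity except the last, which becomes $H=b_ta_t\cdots b_1a_1$. Diagonalizing $H$ splits the pair into scalar rings whose fluxes are the eigenangles of $H$.

Draw $a_1,\dots,a_t,b_0,\dots,b_{t-1}$ as in Section 2.3. Let $X$ and $Y$ be the first $k$ columns of $b_0$ and $W$. Let $R_\varphi\in O(k)$ be a direct sum of plane rotations by $\varphi$. Choose $b_t\in O(m)$ uniformly subject to

$$b_tY=XR_\varphi .$$

Then $HX=XR_\varphi$, and $H$ is Haar on the orthogonal complement of $X$. The profile consists of $k$ copies of the ring's profile at $\varphi$, together with a multiset distributed as $\mathcal J_i$.

Using shared randomness, the players append the rest of the hybrid's profile as a direct summand, pad to dimension $d$, normalize, and apply a common Haar unitary. By Jordan's theorem, the choices $\varphi$ and $\varphi'$ produce exactly hybrids $i-1$ and $i$.

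*Bounding the advantage.* Fix all shared randomness. The code $M=E(\rho)$ is then a function of $a$, and $\sigma$ is a function of $b_1,\dots,b_t$.

Suppose $Y$ were replaced by an independent Haar frame. Then $YR_\varphi^{-1}$ would also be an independent Haar frame, so the law of $(M,\sigma)$ would not depend on $\varphi$.

If the code length satisfies $s\log2\le\frac\gamma2(\eta m)^{2-2/t}$, Lemma 6 and Pinsker's inequality show that this replacement changes the law of $(M,\sigma)$ by at most $\sqrt{C_t\gamma^t/(2\eta)}$ in total variation. The total advantage over the chain is then at most

$$L\sqrt{2C_t\gamma^t/\eta}.$$

This is below $1/3$ for a small constant $\gamma$, which is a contradiction. Hence $s=\Omega(m^{2-2/t})=\Omega(d^{2-2/(K+1)})$. ∎

### 3.4 Consequences

**Sharp exponents.** Part (b) with $K=1$ and part (a) with $K=2$ give the second row of Table 1. Part (b) with $K=2$ and part (a) with $K=3$ give the third.

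**High accuracy.** Let $D^2=1+\epsilon$ with $0<\epsilon<1/13$. Take $K=\lfloor1/\epsilon\rfloor+1$ in (a) and $K=\lceil1/(13\epsilon)\rceil-1$ in (b). For $\delta=1/d$, or for any sufficiently small fixed $\delta$,

$$\Omega(d^{2-26\epsilon})\le S(d,D,\delta)\le O(d^{2-\epsilon}).$$

**Fidelity estimation.** Estimating $\sqrt F$ from codes to a small fixed additive error $\varepsilon$ also takes $d^{2-\Theta(\varepsilon)}$ bits. The upper bound follows from $\sqrt F=1-d_B^2/2$. For the lower bound, run Section 3.3 with the additive gap $1/(13K)$ from Lemma 9.

**Bures angle.** The angle used in [1] is $2\arcsin(d_B/2)$. Its logarithmic derivative with respect to $\log d_B$ lies in $[1,4/\pi]$. The law $d^{2-\Theta(\varepsilon)}$ therefore holds for the angle too.

**High purity.** The map $\rho\mapsto0.95\,|0\rangle\langle0|\oplus0.05\,\rho$ adds one dimension and multiplies every Bures distance by $\sqrt{0.05}$. Its image has purity in $[0.9025,0.905]$. So the bound in (b) holds, with a smaller $\delta_0$, inside the purity range $[0.85,0.95]$ of [1].

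### 3.5 Comparison with Existing Methods

| Approach | Guarantee | Size | Lower bound applies to |
|---|---|---|---|
| Trained autoencoder [1] | sample correlation $0.88$, two qubits | 20 reals | none given |
| Square-root map [2–4] with random projection | distortion above $\sqrt2$ | independent of $d$ | Hilbert embeddings |
| Nuclear-norm sketch [5] | $1+\varepsilon$, for the nuclear norm | $d^{2-o(1)}$ | linear sketches, turnstile streams |
| This work | distortion $1+\varepsilon$, all states | $d^{2-\Theta(\varepsilon)}$ bits | all encoders |

*Table 2. Guarantees for latent descriptions.*

Li and Woodruff [14] proved nearly linear bit lower bounds for Schatten norms of sparse matrices. Our ring argument replaces hidden signs by dense orthogonal matrices. This raises the exponent from $1-1/t$ to $2-2/t$.

## 4 Discussion

### 4.1 Mechanism of Geometric Preservation

A code of length about $d^{2-2/K}$ can estimate the first $K$ moments of the Cayley angles. Lemma 2 makes those moments sufficient for relative accuracy $1/K$, even for states that are very close or rank-deficient. Conversely, a code much shorter than $d^{2-2/(K+1)}$ cannot separate the hybrids built from two profiles sharing $K$ moments.

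The first moment $\mu_1$ is a squared Hilbert distance. It is, up to normalization, the quantum Le Cam divergence, one of the relative entropies studied in [17]. Passing below $\sqrt2$ requires information beyond this moment, and the length immediately becomes at least linear in $d$.

### 4.2 Scalability

For a collection of $N$ states, taking the median over $O(\log N)$ independent codes preserves all pairwise distances with high probability. Each state is encoded separately, with no training. On the other hand, no latent space of $\operatorname{poly}(n)$ bits can achieve distortion below $\sqrt2$ at small resolution on all $n$-qubit states. Polynomial scaling at that accuracy requires a restricted family of states, and a restriction on purity alone is not enough.

### 4.3 Limitations and Future Directions

Only the first threshold is located exactly. For large $K$, our bounds on the $K$-th threshold differ by a constant factor in $D-1$. The upper bounds also carry a factor $\log^2(d/\delta)$, and the constants depending on $D$ are not optimized.

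The results concern stored classical descriptions. They do not reduce the number of copies needed for tomography, and our codes come with a distance comparator but no state decoder. The lower bounds do not cover interactive protocols. We report no numerical experiments.

## 5 Conclusion

Preserving the Bures metric of $d$-dimensional mixed states within a factor $1+\varepsilon$ takes $d^{2-\Theta(\varepsilon)}$ bits per state. Dimension-free codes exist above distortion $\sqrt2$ and do not exist below it, whatever the encoder or comparator. The next two regimes have lengths $\widetilde\Theta(d)$ and $\widetilde\Theta(d^{4/3})$. It remains open whether the exponent of the optimal length takes only the values $2-2/K$, and where exactly its later jumps occur.
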